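\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{corollary}[mytheorem]{Corollary}
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\def\FF{{\mathbb F}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}\def\GG{{\mathbb G}}
\def\cO{{\mathcal O}}\def\cL{{\mathcal L}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\fL{{\mathfrak L}}\def\fJ{{\mathfrak J}}\def\fI{{\mathfrak I}}\def\fg{{\mathfrak g}}\def\fm{{\mathfrak m}}
\def\bC{{\mathbf C}}\def\bH{{\mathbf H}}\def\bT{{\mathbf T}}\def\bm{{\mathbf m}}\def\bk{{\mathbf k}}\def\bn{{\mathbf n}}
\def\La{\Lambda}\def\et{{\mathrm{\acute et}}}\def\Sss{S_{\mathrm{ss}}}\def\RG{\mathrm{R}\Gamma}
\DeclareMathOperator{\coh}{H}\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
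\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ver}{Ver}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[The Main Conjecture with arbitrary reduction]{The Iwasawa Main Conjecture of ordinary abelian varieties with arbitrary reduction over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We formulate and prove an Iwasawa Main Conjecture for every ordinary abelian variety over a global field of characteristic $p$ and every $\ZZ_p^d$-extension with finite, non-empty ramification locus. The extension may ramify at places of supersingular or any other reduction.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes an Iwasawa Main Conjecture for abelian varieties over function fields with no hypothesis on their reduction. Let $K$ be a global field of characteristic $p$ (any prime, $2$ included) and $A/K$ an abelian variety of dimension $g$. Let $L/K$ be a $\ZZ_p^d$-extension whose ramification locus $S$ is finite and non-empty; non-emptiness only excludes the arithmetic $\ZZ_p$-extension. Put $\Gamma:=\Gal(L/K)$ and $\La:=\ZZ_p[[\Gamma]]$.

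The reduction of $A$ at $v$ is \emph{potentially ordinary} if, after a finite base change, it is an extension of an ordinary abelian variety by a torus. Let $\Sss\subset S$ be the set where this fails. For a character $\omega$ of $\Gamma$, always of finite order, let $f(\omega)$ be the least of its conductor exponents at the places of $\Sss$, with $f(\omega)=\infty$ if $\Sss=\emptyset$.

When $\Sss\neq\emptyset$, the dual $X_p(A/L)$ of the Selmer group need not be finitely generated over $\La$ \cite[Theorem 3.6.1]{Tan1}. We work with its quotient $X^\circ_p(A/L)$, dual to the Selmer classes which come from the connected part of $A_{p^\infty}$ at the places above $S$. The two modules coincide if $\Sss=\emptyset$. Write $\chi$ for characteristic ideals and $L_S(A,\omega,s)$ for the twisted Hasse-Weil $L$-function without the Euler factors at $S$. In the following statement ``ordinary'' refers only to the generic fibre.

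\begin{theorem}\label{t:summary}
{\rm(i)} Let $A/K$ be ordinary. Then $X^\circ_p(A/L)$ is finitely generated over $\La$, and there is a unique $\cL_{A,L}\in\La$ such that, for every $N$,
\begin{equation}\label{e:interp}
\omega(\dagger_{A,L}\,\cL_{A,L})\equiv *_{A,L,\omega}\cdot L_S(A,\omega,1)\pmod{p^N}
\end{equation}
whenever $f(\omega)$ is large enough in terms of $N$. Here $\dagger_{A,L}\in\La-\{0\}$ and $*_{A,L,\omega}$ are explicit. Moreover
\begin{equation}\label{e:imc}
(\cL_{A,L})=\chi\big(X_p^\circ(A/L)\big).
\end{equation}

{\rm(ii)} Let $A/K$ be non-ordinary. Then $X^\circ_p(A/L)$ is not finitely generated, and $\prod_{v\in S}\epsilon_v(\omega)^g\cdot L_S(A,\omega,1)$ tends to $0$ $p$-adically as $f(\omega)\to\infty$, where $\epsilon_v(\omega)$ is the local Gauss sum.
\end{theorem}

The factors $*_{A,L,\omega}$ and $\dagger_{A,L}$ are given in \eqref{e:star} and \eqref{e:dagger}. Part (i) is Theorem \ref{t:imc} and part (ii) is Theorem \ref{t:nonord}. If $\Sss=\emptyset$, then \eqref{e:interp} is an equality for every $\omega$. In general it is only an asymptotic formula, but it still determines $\cL_{A,L}$. A place $v\in\Sss$ contributes $\epsilon_v(\omega)^g\det\rho(c_{\omega,v})$ to $*_{A,L,\omega}$, where $\rho$ is the Tate module of the \'etale part of $A_{p^\infty}$ and $c_{\omega,v}^{-1}$ is the stationary point of the Gauss sum. At a supersingular place of an elliptic curve, the infinitely ramified Igusa character thus replaces the missing unit root.

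The proof has three steps. In \S\ref{s:volume} we express the $L$-values, equivariantly, by a Selmer complex whose local conditions are groups of points near the origin. In \S\ref{s:local} we show that, after twisting by a very ramified character, these points approximate the cohomology of the connected part of $A_{p^\infty}$, and we compute the determinant of the comparison. For representations with finite inertia this determinant is a local constant, and a rigidity lemma transports the formula to $\rho$. In \S\ref{s:imc} we pass to the limit.

Earlier main conjectures assume ordinary reduction at the ramified places. Lai, Longhi, Tan and Trihan treated constant ordinary abelian varieties \cite{LLTT1}, and semistable ones over the arithmetic $\ZZ_p$-extension \cite{LLTT2}. Tan \cite{Tan2} formulated the conjecture for elliptic curves, and Tan, Trihan and Tsoi \cite{TTT} proved it for semistable curves under a hypothesis on $\mu$-invariants. We compare with these results in \S\ref{su:compare}. Our local condition is an analogue of Greenberg's (cf.\ \cite{CG}). The use of small points and syntomic cohomology is due to Kato and Trihan \cite{KT}, and was made equivariant, up to an element of finite order, by Burns, Kakde and Kim \cite{BKK}. We combine it with Dwork's trace formula, in the spirit of \cite{And,Tae}.

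\section{Settings and preliminary results}

In this section we fix conventions and prove the elementary lemmas needed later.

\subsection{Basic notation}\label{su:notation}
Let $C$ be the curve of $K$, $\kappa$ its genus and $q$ the order of its constant field. For a place $v$ we write $O_v$, $t$, $k_v$, $q_v=p^{n_v}$, $G_v$, $I_v$ and $\Fr_v$ for the ring of integers of $K_v$, a uniformizer, the residue field, its order, the absolute Galois group, the inertia group and an arithmetic Frobenius. For $v\notin S$, let $[v]\in\Gamma$ be the image of $\Fr_v$. The Euler factor of $L_S(A,\omega,s)$ is written $P_{A,v}(\omega([v])q_v^{-s})^{-1}$. The layers of $L/K$ are denoted $K_n$, and $A^t$ is the dual of $A$. We fix an isomorphism $\bar\QQ_p\simeq\mathbb C$ and $\varpi\in\QQ_p(\mu_p)$ with $\varpi^{p-1}=-p$.

Put $\rho:=T_p(A_{p^\infty}^\et)$. If $A$ is ordinary, then $\rho$ has rank $g$ and the connected part of $A^t_{p^\infty}$ is $\rho^*\otimes\mu_{p^\infty}$. If $A$ has potentially ordinary reduction at $v$, then $A$ is ordinary and $\rho(I_v)$ is finite.

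\subsubsection{Local constants} We follow \cite{Del}, so uniformizers correspond to geometric Frobenius elements. Fix an additive character $\psi_v$ of $K_v$ of level $0$ and give $O_v$ volume $1$. For a representation $W$ of $G_v$ with finite inertia, let $\epsilon_v(W)$ be its local constant and put
$$\gamma_v(W):=\epsilon_v(W)\,\frac{\det(1-\Fr_v^{-1}\mid W^{I_v})}{\det(1-q_v^{-1}\Fr_v^{-1}\mid (W^*)^{I_v})}.$$
If $\omega$ has conductor exponent $f\geq2$ at $v$, choose $c_{\omega,v}\in K_v^\times$ such that $\omega(1+y)=\psi_v(y/c_{\omega,v})$ for $\ord_v y\geq f/2$. It is unique modulo $1+t^{\lfloor f/2\rfloor}O_v$. By \cite[Lemme 4.16]{Del}, for $W$ fixed and $f$ large,
\begin{equation}\label{e:stable}
\gamma_v(W\otimes\omega)=\epsilon_v(W\otimes\omega)=\epsilon_v(\omega)^{\dim W}\det W(c_{\omega,v}).
\end{equation}

\subsection{Very ramified characters}
Let $\omega$ be a ramified character of $G_v$ of order $p^n$ and conductor exponent $f$. Let $K_\omega/K_v$ be the extension it cuts out, $\fg$ its group, $\tau\in\fg$ an element of order $p$ and $K'_\omega$ the fixed field of $\tau$. Denote the rings of integers by $O_\omega$ and $O'_\omega$, and put $\mathfrak a:=\{y\in O_\omega:\ord_vy\geq(f-1)/2p\}$.

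\begin{lemma}\label{l:ram}
{\rm(a)} The element $\tau$ acts trivially on $O_\omega/\mathfrak a$, and $O'_\omega$ and $O_\omega^p$ have the same image in this ring.

{\rm(b)} There is a free $O_v[\fg]$-module $\fJ_\omega$ with $t^fO_\omega\subset\fJ_\omega\subset t^{-f}O_\omega$.
\end{lemma}

\begin{proof}
(a) The last upper break is $f-1$. The preceding one, if any, is at most $(f-1)/p$, because $(1+t^iO_v)^p\subset1+t^{pi}O_v$. So the last lower break is at least $e(f-1)/2p$, where $e$ is the ramification index. This gives the first claim. For the second, the norm of a uniformizer of $K_\omega$ is a uniformizer of $K'_\omega$ congruent to its $p$th power.

(b) By \cite{Bry}, $K_\omega$ is generated by a Witt vector $x$ of length $n$ with $Fx-x=a\in W_n(K_v)$ and $p^{n-1-i}\ord_va_i>-f$. It follows that $p^{n-i}\ord_vx_i>-f$. Let $\mathrm E$ be the Artin-Hasse series. Identify $\FF_p[\fg]$ with $\FF_p[T]/(T^{p^n})$ by sending the generator $x\mapsto x+1$ to $\mathrm E(T)$. The unit $\theta:=\prod_i\mathrm E(x_iT^{p^i})$ of $K_\omega[\fg]$ satisfies $\sigma(\theta)=[\sigma]\theta$ for $\sigma\in\fg$. Hence $\theta=\sum\sigma(y)[\sigma]^{-1}$ and $\theta^{-1}=\sum\sigma(y')[\sigma]$, where $y,y'$ generate normal bases dual for the trace form. Both have valuation $>-f$, so $\fJ_\omega:=O_v[\fg]y$ works.
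\end{proof}

\begin{lemma}\label{l:unique}
There are characters with $f(\omega)$ arbitrarily large. If $\xi\in\La$ and $\omega(\xi)\equiv0\pmod{p^N}$ whenever $f(\omega)$ is large, then $\xi\in p^N\La$.
\end{lemma}

\begin{proof}
Write $\xi=p^\mu\xi_0$ with $p\nmid\xi_0$. If $d\geq2$, the elements $\gamma-1$ with $\gamma\notin\Gamma^p$ generate infinitely many primes of $\La/p$. So there is a quotient $\Gamma/\gamma^{\ZZ_p}$, still ramified at all $v\in S$, in which $\xi_0$ remains non-zero modulo $p$. Thus we may assume $d=1$. As the order of $\omega$ grows, $f(\omega)\to\infty$ and $\ord_p\omega(\xi)\to\mu$.
\end{proof}

\subsection{The Selmer groups}
All cohomology is flat cohomology. Define $\Sel^\circ_{p^\infty}(A/L)$ as the kernel of
$$\coh^1(L,A_{p^\infty})\longrightarrow\prod_{v\notin S}\coh^1(L\otimes K_v,A)\times\prod_{v\in S}\coh^1(L\otimes K_v,A_{p^\infty}^\et),$$
and let $X_p^\circ(A/L)$ be its Pontryagin dual, with the contragredient action.

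\begin{lemma}\label{l:selmer} We have $\Sel^\circ_{p^\infty}(A/L)\subset\Sel_{p^\infty}(A/L)$, with equality if $\Sss=\emptyset$.
\end{lemma}

\begin{proof}
Let $w$ lie above $v\in S$ and put $L_w:=LK_v$. By Lemma \ref{l:ram}(a), a ramified $\ZZ_p$-extension of $K_v$ has perfect completion, and hence so does $L_w$. A class coming from the connected part therefore dies over the completion. The associated $A$-torsor, being smooth, then has a point over the henselian field $L_w$.

If $v\notin\Sss$ and $F/K_v$ is finite, the Kummer classes of an open subgroup of $A(F)$ come from the connected part. Hence so does all of $A(F)\otimes\QQ_p/\ZZ_p$.
\end{proof}

\subsection{Complexes and determinants}\label{su:det}
An \emph{order} is a commutative local ring, finite and flat over $\ZZ_p$. For a quotient $R$ of $\La$, let $R^\sharp$ be $R$ with $\gamma\in\Gamma$ acting as $\gamma^{-1}$. A subscript $\omega$ on a module or complex denotes base change to $\ZZ_p[\omega]$. We write $W(1):=T_p(W\otimes\mu_{p^\infty})$.

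Cohomology with coefficients in a complete local ring is the derived limit over its finite quotients. Since cohomological dimensions are finite, it commutes with derived change of coefficients. The resulting complexes are represented by complexes of completed free modules, placed in the range of degrees where their reduction modulo the maximal ideal has cohomology. They are perfect if that cohomology is finite. For $U=C-Z$, the complex $\RG_c(U,\cdot)$ is the fibre of $\RG(U,\cdot)\to\bigoplus_{v\in Z}\RG(K_v,\cdot)$. We use the local and global duality theorems of \cite[III]{Mil} and \cite{DH}.

For a perfect complex $\bC$ over $R$, let $D(\bC)$ be the inverse of its determinant. If $\bC$ is \emph{torsion}, that is, acyclic over the total ring of fractions, then each basis of $D(\bC)$ has a \emph{value} in that ring. It generates a fractional ideal $\chi(\bC)$. Values are multiplicative in exact triangles. For a square matrix $\bm$, let $[\bm]$ be the complex $R^n\xrightarrow{\bm}R^n$ in degrees $1,2$. Its standard basis has value $\det\bm$, and we keep this as the definition when $[\bm]$ is not torsion. In particular, values commute with any specialization $R\to\bar\QQ_p$ after which $\bC$ has cohomology only in degrees $1,2$.

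\begin{lemma}\label{l:det}
Let $\bC$ be a perfect complex over $R=\ZZ_p[\omega]$, with an isomorphism $\bC/p^N\simeq[\bm]/p^N$. Any basis of $D(\bC)$ lifting the standard one has value congruent to $\det\bm$ modulo $p^N$. If $\bm$ divides $p^c$ with $c<N$, the value lies in $(1+p^{N-c}R)\det\bm$.
\end{lemma}

\begin{proof} Passing to minimal complexes, we see that the isomorphism lifts to $\bC\simeq[\bm']$ with $\bm'\equiv\bm\pmod{p^N}$. \end{proof}

\section{The Frobenius action and a volume formula}\label{s:volume}

\subsection{Dieudonn\'e modules and small points}\label{su:small}
Let $R$ be a finite field, a local field or $\FF_p[x]$. Choose a $p$-adically complete flat lift of $R$ and a lift $\sigma$ of Frobenius. For a $p$-divisible group $G/R$, let $(M,\nabla,\varphi)$ be the Dieudonn\'e module of its Cartier dual, and let $\Fil M$ be the kernel of $M\to\Lie G$. The operator $\Phi:=\varphi/p$ maps $\Fil M$ to $M$ and acts on $M\otimes\Omega^1$. Functorially,
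\begin{equation}\label{e:syn}
\RG(R,T_pG)\simeq\Cone\big([\Fil M\xrightarrow{\nabla}M\otimes\Omega^1]\xrightarrow{1-\Phi}[M\xrightarrow{\nabla}M\otimes\Omega^1]\big)[-1].
\end{equation}
For odd $p$ this is \cite[Theorem 1.1]{TV}. For all $p$ it follows by quasi-syntomic descent from the equivalence between $p$-divisible groups and admissible Dieudonn\'e modules over quasi-regular semiperfect rings \cite{ALB}. Indeed, full faithfulness identifies the kernel of $1-\Phi$ with $T_pG$. The map is locally surjective, because a section of the target defines an extension of $\QQ_p/\ZZ_p$ by $G$, which splits on a quasi-syntomic cover. By functoriality, the class of an extension of $\QQ_p/\ZZ_p$ by $G$ is $((1-\Phi)e,\nabla e)$, where $e\in\Fil$ lifts $1$.

Now let $U=C-Z$ be affine and let $\cO$ be a reduced order with residue field $\bk$. Let $G=G_0\otimes W$, where $G_0$ is $\QQ_p/\ZZ_p$, $\mu_{p^\infty}$ or the $p$-divisible group of an abelian scheme over $U$, and $W$ is a finite free $\cO$-module on which $\pi_1(U)$ acts with finite geometric image. Let $r$ be the rank of $\Lie G$ over $\cO\otimes\cO_U$. Put
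$$L_Z(G,u):=\prod_{v\in U}\det(1-u^{n_v}\Phi^{n_v}\mid M_v)^{-1}.$$
The eigenvalues of $\Phi^{n_v}$ are those of $\Fr_v^{-1}$ on $W$, multiplied respectively by $1$, by $q_v^{-1}$, or by the inverse Frobenius eigenvalues of the abelian scheme. So this is a classical $L$-function, rational in $u$. For $G=A^t_{p^\infty}\otimes\ZZ_p[\omega]^\sharp$, its value at $u=1$ is $L_Z(A,\omega,1)$.

For $v\in Z$, choose a finite Galois extension $F/K_v$ over which $W$ is unramified and the abelian scheme is semistable. The formal group of $\GG_m$ or of the N\'eron model, twisted by $W$, is a connected $p$-divisible group $\cH/O_F$ with $\cH_F\subset G_F$; put $\cH=0$ in the \'etale case. Averaging gives $K_v$-rational coordinates near the origin, so $\cH(\fm_F)^{\Gal(F/K_v)}$ is an analytic group with Lie algebra $\Lie G_{K_v}$.

A \emph{lattice} is a free $\cO\otimes O_v$-submodule $\fL$ spanning $\Lie G_{K_v}$. For all $k\gg0$, the points with coordinates in $t^k\fL$ form a torsion-free $\cO$-module $V(t^k\fL)$, independent of the coordinates, and
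\begin{equation}\label{e:graded}
V(t^k\fL)/V(t^{k+1}\fL)\simeq t^k\fL/t^{k+1}\fL .
\end{equation}
We call such lattices $t^k\fL$ \emph{small}. Since the quotients \eqref{e:graded} are free over $\cO/p$, the compact module $V=V(t^k\fL)$ has finite Tor dimension. Hence $V/p$ is free over the Artinian ring $\cO/p$, and $V$ is a completed free module. So the Kummer map defines a morphism $\delta\colon V[-1]\to\RG(K_v,T_pG)$. Given small lattices $\fL=(\fL_v)_{v\in Z}$, set
$$\bC(\fL):=\Cone\Big(\bigoplus_{v\in Z}V(\fL_v)[-2]\longrightarrow\RG_c(U,T_pG)\Big).$$
The $\fL_v$ extend $\Lie G$ to $C$. Let $e(\fL)$ be the Euler characteristic over $\bk$ of the reduction of this sheaf modulo the maximal ideal of $\cO$.

Put $\tilde\cO:=\cO[[u-1]]$. A tilde will indicate the twist by the character with values in $\tilde\cO^\times$ sending the geometric Frobenius of $\FF_p$ to $u$. This twist is unramified and does not affect smallness. So the above constructions extend to $\tilde\cO$ by a limit over orders.

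\begin{mytheorem}\label{t:volume}
The complex $\tilde\bC(\fL)$ is perfect and torsion over $\tilde\cO$, and
$$\chi\big(\tilde\bC(\fL)\big)=\big(p^{-e(\fL)}L_Z(G,u)\big).$$
\end{mytheorem}

The proof occupies the rest of this section.

\subsection{Reduction to the affine line}
The statement is independent of $\fL$. This follows from \eqref{e:graded} and its analogue $V(t^k\fL)/V(t^k\fL')\simeq\fL/\fL'$, valid for $\fL'\subset\fL$ and $k\gg0$.

It is also unchanged if we remove a point $v$ from $U$. Take $\fL_v=t^k\Lie G_{O_v}$. By excision, the two complexes differ by the cone of $V(\fL_v)[-1]\to\RG(O_v,T_pG)$. This cone is an extension of $\RG(k_v,T_pG)=[\Fil M_v\xrightarrow{1-\Phi}M_v]$ by $(\cH(tO_v)/V(\fL_v))[-1]$. After twisting, its $\chi$ is generated by $q_v^{-rk}\det(1-u^{n_v}\Phi^{n_v}\mid M_v)^{-1}$, as required.

Choose a separating $y\in K$, and $a$ such that $y$ maps $Z$ and its own ramification points into $\mathbb P^1(\FF_{p^a})$. Put $y':=y^{p^a}-y$ and $x:=y'^p+1/y'$. Then $x$ makes an open subset of $U$ finite \'etale over $\mathbb A^1_{\FF_p}$. Weil restriction preserves all terms of the theorem. So from now on $G$ lives on $\mathbb A^1_{\FF_p}$, $Z=\{\infty\}$ and $t=1/x$. Over a suitable $F/\FF_p((t))$ it is a product of groups of the previous kind, so $\cH$ is still defined.

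Let $E$ be the $p$-adic completion of $\ZZ_p((t))$, with $\sigma(t)=t^p$. Let $M$ and $M_\infty$ be the Dieudonn\'e modules over $\ZZ_p\langle x\rangle$ and over $E$. Write $V^k:=V(t^k\fL)$ for a fixed lattice $\fL$. In \S\ref{su:kummer} and in Lemma \ref{l:finite} the order $\cO$ need not be reduced.

\subsection{The Kummer map}\label{su:kummer}
Let $E_F/E$ be the unramified extension with residue field $F$, embedded $\sigma$-equivariantly in the Witt ring of the perfection of $F$. For $c>0$ put $w_c(\sum p^j[y_j]):=\inf_j(\ord_ty_j+cj)$. On $E$ we have $w_c(\sum a_it^i)=\inf_i(i+c\ord_pa_i)$. The elements with $w_c>-\infty$ for some $c$ form a henselian discrete valuation ring $E_F^\dagger$ with residue field $F$ \cite[\S3]{Ked1}. Lift a uniformizer of $F$ to $s\in E_F^\dagger$ and put $\mathfrak S:=W(k_F)[[s]]\subset E_F^\dagger$.

The Dieudonn\'e crystal of $G_F$ extends to a logarithmic one over $O_F$ containing that of $\cH$ \cite[\S4]{KT}, so it is defined over $E_F^\dagger$. Base change of $(\varphi,\nabla)$-modules from $E_F^\dagger$ to $E_F$ is fully faithful \cite[Theorem 5.1]{Ked2}. Hence this structure is stable under $\cO$ and the Galois group, and descends to an $E^\dagger\otimes\cO$-lattice $M^\dagger\subset M_\infty$. Choose a basis $(e_j)$ of $M^\dagger$ such that $e_1,\dots,e_r$ lift a basis of $\fL$ and the other $e_j$ lie in $\Fil M_\infty$. Extend $w_c$ to $M^\dagger\otimes E^\dagger_F$ by coordinates. Below, $O(1)$ is independent of $k$ and of the point $\xi$.

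\begin{lemma}\label{l:kummer}
There are $c>0$ and $\eta\in\FF_p^\times$ with the following property. For $k\gg0$ and $\xi\in V^k$, the image of $\delta(\xi)$ in $M_\infty/(1-\Phi)\Fil M_\infty$ has a representative $a$ with $w_c(a)\geq k-O(1)$, whose image in $\Lie G$ is congruent to $\eta\xi$ modulo $t^{k+1}\fL$.
\end{lemma}

\begin{proof}
Let $X=(X_i)$ be coordinates on $\cH$. The universal point defines an extension of $\QQ_p/\ZZ_p$ by $\cH$ over $O_F[[X]]$, split along $X=0$. Evaluate its crystal on $\mathfrak S[[X]]$, with the Frobenius $\varphi_0$ attached to $s\mapsto s^p$, $X_i\mapsto X_i^p$. Choose $e\in\Fil$ lifting $1$ and inducing the splitting at $X=0$.Then $a_0:=(1-\varphi_0/p)e$ and $\nabla_se$ vanish at $X=0$. With $b_i:=\nabla_{X_i}e$, we have $\nabla_{X_i}a_0=b_i-X_i^{p-1}\varphi_0(b_i)$. So $a_0\equiv\sum b_i(0)X_i$ modulo $(X)^2$. The map $\partial/\partial X_i\mapsto b_i(0)\bmod\Fil$ is the Kodaira-Spencer map. By Grothendieck-Messing theory it is an automorphism of the Lie algebra, functorial in the group and the base. For $\mu_{p^\infty}$ it is a scalar $\eta$. It is therefore $\eta$ for ordinary groups, and then for all groups, since universal deformations are generically ordinary.

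Let $\xi'\in\cH(\fm_F)$ have coordinates of valuation $\geq k$. Lift them to $\tilde\xi_i\in\mathfrak S$, divisible by the same power of $s$. Put $y:=(\sigma s-s^p,\ \sigma\tilde\xi_i-\tilde\xi_i^p)$, a vector in $pE_F^\dagger$. By Taylor's formula, the class of $\xi'$ is represented by
$$a'=a_0(\tilde\xi)-\sum_{\bn\neq0}(\varphi_0\nabla^\bn e)(\tilde\xi)\,\frac{y^\bn}{p\cdot\bn!}.$$
There is $c_0$ such that, for all large $c$, the first entry of $y$ has $w_c\geq c-c_0$ and the others have $w_c\geq pk+c-c_0$. If $\bn$ involves only $s$, then $(\varphi_0\nabla^\bn e)(\tilde\xi)$ is a combination of the $\tilde\xi_i^p$. The $p$-curvature is nilpotent, so $\nabla^\bn e$ is divisible by $p^{\lfloor|\bn|/n_0\rfloor}$ for some fixed $n_0$. Also $\ord_p\bn!\leq|\bn|$. Thus, for $c>n_0c_0$, every term of the sum has $w_c\geq pk-O(1)$, and
$$w_c\Big(a'-\sum b_i(0)\tilde\xi_i\Big)\geq2k-O(1).$$

The trace for $F/\FF_p((t))$ is a submersion on $\cH(\fm_F)$. So $\xi\in V^k$ is the trace of a point $\xi'$ of valuation $\geq k-O(1)$. Its extension is the Baer sum of the conjugates of that of $\xi'$, and we take for $a$ the trace of $a'$.
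\end{proof}

\subsection{Fredholm determinants}
Put $Y:=M_\infty/M$, $I:=\Fil M_\infty/\Fil M\subset Y$ and $Y':=(M_\infty\otimes\Omega^1)/(M\otimes\Omega^1)$. By \eqref{e:syn} there is an exact triangle
\begin{equation}\label{e:columns}
[Y'\xrightarrow{1-\Phi}Y'][-2]\longrightarrow\RG_c(U,T_pG)\longrightarrow[I\xrightarrow{1-\Phi}Y][-1],
\end{equation}
where the brackets are in degrees $0,1$.

For $k\geq k_0$, with $k_0$ large, $Y^k:=\bigoplus_jt^k\cO[[t]]e_j$ embeds in $Y$ with finite free quotient. The same holds for $I^k:=Y^k\cap\Fil M_\infty$ in $I$. Both facts can be checked over $\bk$, where they say that a vector bundle on $\mathbb P^1$ has no sections. The quotient $Y/(I+Y^k)$ is the $\coh^1$ of the bundle defined by $t^k\fL$, so it is free over $\cO/p$ of rank $-e(t^k\fL)$.

Complete the elements $t^ie_j$, $i\geq k_0$, to a topological basis $(\varepsilon_\nu)$ of $Y$. Let $t^ie_j$ have level $\ell=i$, and let the finitely many other elements have level $0$. Since $w_c(\Phi(t^ie_j))\geq pi-O(1)$, the coefficient of $\varepsilon_\mu$ in $\Phi\varepsilon_\nu$ has valuation at least
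$$\max\big(-1,\ (p\ell(\nu)-\ell(\mu))/c-O(1)\big).$$
Form the Banach $\cO[1/p]$-module with orthogonal basis $\varepsilon_\nu$ of norm $p^{-\sqrt{\ell(\nu)}}$. It contains $Y$. Treating $\ell(\mu)\geq\frac32\ell(\nu)$ and $\ell(\mu)<\frac32\ell(\nu)$ separately, we get $\|\Phi\varepsilon_\nu\|/\|\varepsilon_\nu\|\to0$. Hence $\Phi$ is completely continuous, and it is the norm limit of its truncations $\Phi_k$ to levels $<k$. The same applies to $Y'$. So the Fredholm determinants $\det(1-u\Phi\mid Y)$ and $\det(1-u\Phi\mid Y')$ are entire \cite{Ser1}. We claim that
\begin{equation}\label{e:trace}
L_Z(G,u)=\det(1-u\Phi\mid Y)\big/\det(1-u\Phi\mid Y').
\end{equation}

Modulo $p^m$, the trace of $\varphi^n$ is its trace on the quotient by any sufficiently small $\cO[[t]]$-lattice, since $\varphi$ contracts such lattices. So we may compute it using a basis of $M$ over $\cO\langle x\rangle$. Let $\sum B_jx^j$ be the matrix of $\varphi^n$ and put $\beta_i:=\tr B_{(p^n-1)i}$. The traces of $\Phi^n$ on $Y'$ and $Y$ are $\sum_{i\geq0}\beta_i$ and $p^{-n}\sum_{i\geq1}\beta_i$. Their difference is the sum of the traces of $\Phi^n$ at the Teichm\"uller lifts of $\FF_{p^n}$. This proves \eqref{e:trace}.

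\begin{lemma}\label{l:finite}
Suppose both determinants in \eqref{e:trace} are units of $\cO[1/p]$ at $u=1$. Then, for $k\gg0$, $\bC(t^k\fL)$ is perfect and torsion, with $\chi$ generated by $p^{-e(t^k\fL)}L_Z(G,1)$.
\end{lemma}

\begin{proof}
The operator $1-\Phi$ is invertible on the Banach module, so it is injective on $I$. The inverses of the $1-\Phi_k$ are uniformly bounded for $k\gg0$. Hence the cokernel $N_k$ of $1-\Phi_k\colon I/I^k\to Y/Y^k$ is killed by $p^{\sqrt k+O(1)}$. For large $k$, its $\chi$ is generated by $p^{-e(t^k\fL)}\det(1-\Phi\mid Y)$.

Put $m:=\lfloor k/10c\rfloor$ and $\bar Y:=Y/(1-\Phi)I$. Let $i\geq k$. If $w_c(b)\geq i-O(1)$, then $b$ has order at least $9i/10-O(1)$ in $t$ modulo $p^{m+1}$. Therefore
\begin{equation}\label{e:contract}
\Phi(b)\in Y^{i+1}+p^mY\qquad\text{if moreover }b\in\Fil M_\infty .
\end{equation}
In particular, the image of $I^i$ in $\bar Y/p^m$ lies in that of $Y^{i+1}$.

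Let $\xi\in V^i$ and let $a$ be as in Lemma \ref{l:kummer}. Choose $a_1\in Y^i$ with the same image as $a$ in $\Lie G$. Applying \eqref{e:contract} to $b=a-a_1$, we find that $\delta(\xi)\equiv a_1$ in $\bar Y/p^m$ modulo the image of $Y^{i+1}$. Since $V^i/V^{i+1}\simeq Y^i/(I^i+Y^{i+1})$, successive approximation shows that $V^k$ and $Y^k$ have the same image in $\bar Y/p^m$.

It follows that $(\bar Y/\delta V^k)/p^m\simeq N_k/p^m$, which is killed by $p^{m-1}$ for large $k$. By compactness, $\bar Y/\delta V^k\simeq N_k$. Also $\#N_{k+1}/\#N_k=[V^k:V^{k+1}]$ for all large $k$, so $\delta$ is injective on $V^k$.

On $Y'$ the operator $\Phi$ is integral. The same truncation, with $V^k=0$, shows that $[Y'\to Y']$ is perfect with determinant $\det(1-\Phi\mid Y')$. Now use \eqref{e:columns} and \eqref{e:trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:volume}]
Twisting replaces $\Phi$ by $u\Phi$. Choose $u_0\in1+p\ZZ_p$ at which both Fredholm determinants are invertible, and apply Lemma \ref{l:finite} to the orders $\tilde\cO/(u-u_0)^n$. The case $n=1$ shows that $\tilde\bC(\fL)$ is perfect and torsion. Write a generator of its $\chi$ as $a/b$, and $p^{-e(\fL)}L_Z(G,u)$ as $a'/b'$, with $a,b,a',b'\in\tilde\cO$ invertible in $\cO[1/p]$ at $u_0$. Then $ab'$ and $a'b$ differ by a unit modulo $(u-u_0)^n$ for every $n$. Since $\tilde\cO^\times$ is compact, they differ by a unit.
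\end{proof}

\section{Local constants}\label{s:local}

\subsection{Representations with finite inertia}
Suppose the connected part of $G_{K_v}$ is multiplicative, so that the $p$-power map on $\Lie G_{K_v}$ is bijective after linearization. For a lattice $\fL$, let $\mathrm{Ha}(\fL)$ be the determinant of this map in an $O_v$-basis of $\fL\otimes_\cO\bk$, and put
$$h(\fL):=n_v\ord_v\mathrm{Ha}(\fL)/[\bk:\FF_p].$$
This is additive in exact sequences. In the global setting put $\fL_v:=\Lie G_{O_v}$ for $v\in U$. Riemann-Roch then gives
\begin{equation}\label{e:RR}
\sum_vh(\fL_v)\in(p-1)\ZZ,\qquad p^{-e(\fL)}=\pm\, q^{r(\kappa-1)}\varpi^{\sum_vh(\fL_v)}.
\end{equation}
The next result is a characteristic $p$ analogue of the equivariant local epsilon constant conjecture (cf.\ \cite{Bre}). Like Deligne's construction of local constants, its proof is global.

\begin{proposition}\label{p:artin}
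Let $W$ be a representation of $G_v$ with finite inertia over a reduced order $\cO$, and let $\fL$ be a small lattice for $W\otimes\mu_{p^\infty}$. Put $Q:=\Cone\big(V(\fL)[-1]\to\RG(K_v,W(1))\big)$. Then $h(\fL)\in\ZZ$, the complex $\tilde Q$ is perfect and torsion, and $\varpi^{-h(\fL)}\gamma_v(\tilde W^*)$ lies in the ring of fractions of $\tilde\cO$ and generates $\chi(\tilde Q)$.
\end{proposition}

\begin{proof}
It suffices to prove the formula up to a unit $\lambda$ of $\tilde\cO\otimes\bar\ZZ_p$. Indeed, $\gamma_v(\tilde W^*)$ is defined over $\QQ_p(\mu_p)$, and the automorphism $\zeta\mapsto\zeta^a$ multiplies it by $\det W^*(a)\in\mu_{p-1}$. So $\lambda\in\tilde\cO[\mu_p]^\times$ is an eigenvector for $\Gal(\QQ_p(\mu_p)/\QQ_p)$. This group acts trivially on the residue field, so $\lambda\in\tilde\cO^\times$. The statement is independent of $\fL$, as in \S\ref{s:volume}.

Suppose first that $W$ is tame. Let $F$ be the completion of a tame Galois extension, with finite ramification index and algebraically closed residue field, which splits $W$. We may use $\fL=(W\otimes\fm_F)^{G_v}$ and $V=(W\otimes(1+\fm_F))^{G_v}$, whose natural filtrations have the same quotients. The valuation of $F$ gives $Q=\RG(k_v,W^{I_v})[-1]$. So $\chi(\tilde Q)$ is generated by the numerator in the definition of $\gamma_v(\tilde W^*)$. The denominator is a unit times $q_v^{-\operatorname{rk}W^{I_v}}$.

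Write the inertia characters of $W^*$ as $\sigma\mapsto\sigma(t^b)/t^b$ with $b\in(0,1]\cap\ZZ_{(p)}$. Let $\langle b\rangle$ be the mean of the orbit of $b$ under multiplication by $p$ in $(0,1]$. Then $h(\fL)=(p-1)n_v\sum\langle b\rangle$. Over $\bar\ZZ_p$, the representation $\tilde W^*$ is a sum of unramified twists of tame characters, induced from unramified extensions. So $\epsilon_v(\tilde W^*)$ is a unit times a product of Gauss sums. By Stickelberger's theorem its valuation is $n_v\sum_{b\neq1}\langle b\rangle\in\frac1{p-1}\ZZ$. This proves the tame case.

In general, $W$ extends to $U=\GG_m$ over $k_v$, with $v$ at $\infty$, finite geometric image and tame ramification at $0$ \cite[Theorem 1.4.1]{Katz}. Put $G=W\otimes\mu_{p^\infty}$ and $G'=W^*\otimes\QQ_p/\ZZ_p$. There is a triangle
$$\tilde\bC(\fL)\longrightarrow\RG(U,\tilde W(1))\longrightarrow\tilde Q_0\oplus\tilde Q_\infty.$$
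The middle term is dual to $\RG_c(U,\tilde W^*)$, and both are supported in degrees $1,2$. So their matrices are transposes of each other. By Theorem \ref{t:volume} for $G'$, the middle term has $\chi=(L_Z(G',u^{-1}))$. The functional equation \cite[\S7]{Del} says that, up to a unit,
$$L_Z(G',u^{-1})=q_v^{-r}\gamma_0(\tilde W^*)\,\gamma_\infty(\tilde W^*)\,L_Z(G,u).$$
Theorem \ref{t:volume} for $G$ and \eqref{e:RR} now show that the product of the formulae at $0$ and $\infty$ is true, and that $h(\fL_0)+h(\fL_\infty)\in\ZZ$. The case of $0$ is already known.
\end{proof}

\subsection{A rigidity lemma}\label{su:rigid}
The group $G_v$ has $p$-cohomological dimension $1$. Hence its homomorphisms lift through extensions by pro-$p$ groups, and $\coh^1(G_v,\cdot)$ is right exact on finite $p$-primary modules \cite[I, \S3.4; II, \S2.2]{Ser2}.

Fix an integer $c\geq0$ and let $H$ be an open normal subgroup of $G_v$. A \emph{system of level $H$} consists of a set $\Sigma$ of characters of $\Gamma$ and, for each $\omega\in\Sigma$, finitely many signs and square matrices $\bm_i$ over the abstract group ring $\ZZ_p[\omega][G_v]$. We require matrices $\bm'_i$ with $\bm_i\bm_i'=\bm_i'\bm_i=p^c$ over $\ZZ_p[\omega][G_v/H]$. For a representation $W$, put
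$$x_\omega(W):=\prod_i\det W(\bm_i)^{\pm1}$$
whenever the determinants are invertible. The number and sizes of the matrices are arbitrary.

Call the system \emph{integral} if the following holds. Let $H\subset G'\subset G_v$ be a subgroup, and let $\alpha\colon G'/H\to B$ and $\phi\colon G'/H\to B'$ be homomorphisms to finite cyclic groups, with $B'$ a $p$-group. View them as characters with values in $\ZZ_p[B\times B']$. Then there is $\lambda\in\La[B\times B']^\times$ such that
$$x_\omega(\Ind_{G'}^{G_v}\alpha\phi)\big/x_\omega(\Ind_{G'}^{G_v}\alpha)=\omega(\lambda)\qquad\text{for all }\omega\in\Sigma.$$

\begin{lemma}\label{l:rigid}
Let $W,W'$ be continuous representations of $G_v$ over $\ZZ_p$ whose reductions have the same semisimplification, and let $N\geq1$. For all sufficiently small $H$ and every integral system of level $H$, there is $\lambda\in\La^\times$ with
$$x_\omega(W)/x_\omega(W')\equiv\omega(\lambda)\pmod{p^N}\qquad\text{for all }\omega\in\Sigma.$$
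\end{lemma}

\begin{proof}
We shrink $H$ finitely many times, always independently of the system. Choose a lift of each simple constituent of $W/p$. Both $W/p$ and $W'/p$ lift to block triangular representations with these diagonal blocks, and $x_\omega$ takes the same value on the two lifts. So we may assume $W\equiv W'\pmod p$. Lifting along $\ZZ_p[[z]]\to\ZZ_p\times_{\FF_p}\ZZ_p$, we get a representation $W_z$ over $\ZZ_p[[z]]$ with $W_0=W'$ and $W_p=W$.

For $H$ small, $W_z(\bm_i)W_z(\bm_i')\equiv p^c$ modulo $p^{c+1}$ on the disc $\ord_pz\geq1/2$. So
$$F_\omega(z):=x_\omega(W_z)/x_\omega(W_0)=\sum a_jz^j$$
is an invertible analytic function on that disc, with $F_\omega(0)=1$. Hence $\ord_pa_j\geq-j/2$, and $F_\omega(p)\equiv\sum_{j<2N}a_jp^j\pmod{p^N}$. We will find $y\in\La[z]$ with
\begin{equation}\label{e:dlog}
F'_\omega/F_\omega\equiv\omega(y)\pmod{(p^N,z^{2N})}\qquad\text{for all }\omega\in\Sigma.
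\end{equation}
This suffices. Indeed, $j!\,a_j$ is a universal integer polynomial in the first $j$ coefficients of $F_\omega'/F_\omega$, and $p^j/j!\in p\ZZ_p$ for $j\geq1$. So we obtain $\lambda\in1+p\La$.

Let $H_0$ be an open normal subgroup acting trivially on $W_z$ modulo $(p^{N+2c},z^{2N})$, and assume $H\subset H_0$. Let $\mathcal M$ be the module of functions $G_v/H_0\to\ZZ/p^{N+c}$, with the conjugation action. For a continuous cocycle $\xi\colon G_v\to\mathcal M$, extend $\beta_\xi(a,b):=\xi(b)(ba)$ bilinearly to the group ring and put
$$t_\omega(\xi):=\sum_i\pm\sum_{k,l}\beta_\xi\big((\bm'_i)_{kl},(\bm_i)_{lk}\big)\in\ZZ_p[\omega]/p^{N+c}.$$
If $\xi$ is the coboundary of $\mathsf f$, then $\beta_\xi(a,b)=\mathsf f(ab)-\mathsf f(ba)$. So $t_\omega(\xi)=0$, because $\bm_i$ and $\bm_i'$ commute modulo $H$. Thus $t_\omega$ is a homomorphism on $\coh^1(G_v,\mathcal M)$.

Let $\xi_j$, for $j<2N$, be the coefficient of $z^j$ in the cocycle
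$$b\longmapsto\Big(a\mapsto\tr\big(W_z(a)\,\partial_zW_z(b)\,W_z(b)^{-1}\big)\Big).$$
By the formula for the derivative of a determinant,
$$p^cF'_\omega/F_\omega\equiv\sum_jt_\omega(\xi_j)z^j\pmod{(p^{N+c},z^{2N})}.$$
So it is enough to show that $t_\omega(\xi_j)=p^c\omega(y_j)$ for some $y_j\in\La$ independent of $\omega$.

For $b\in G_v/H_0$, let $B=\langle b\rangle$, let $G'$ be its preimage in $G_v$, and let $\alpha\colon G'\to B$ be the projection. The characteristic function of $b$ defines a map $\Ind_{G'}^{G_v}\ZZ/p^{N+c}\to\mathcal M$, and these maps are jointly surjective. By right exactness and Shapiro's lemma, each $\xi_j$ is cohomologous to a finite sum of the classes $\xi_{b,\phi}$ attached to continuous homomorphisms $\phi\colon G'\to\ZZ_p$. Fix these decompositions.

Consider $W_T:=\Ind_{G'}^{G_v}\big(\alpha\cdot(1+T)^\phi\big)$ over $\ZZ_p[B][[T]]$. The cocycle of this deformation at $T=0$ is diagonal, and it is the Shapiro image of $\phi$. Hence $t_\omega(\xi_{b,\phi})$ is $p^c$ times the coefficient of $b$ in $\partial_T\log x_\omega(W_T)|_{T=0}$.

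Choose $n\geq N+2+\ord_p|B|$ and assume $\phi(H)\subset p^{n+c+1}\ZZ_p$. Integrality gives a unit $\lambda(T)\in\La[B][[T]]$ such that
$$R(T):=x_\omega(W_T)\big/\big(x_\omega(W_0)\,\omega(\lambda(T))\big)$$
equals $1$ at the zeros of $(1+T)^{p^n}-1$; here $W_0$ means $\Ind\alpha$. Specialize $B$ by any character. On the disc $\ord_pT\geq1/(p^n-p^{n-1})$ we have $(1+T)^{p^{n+c+1}}\equiv1\pmod{p^{c+1}}$. So $R$ is invertible there, and therefore has constant absolute value $1$. Now $R-1$ is divisible by $(1+T)^{p^n}-1$, whose supremum norm on the disc is at least $p^{-2}$. Therefore $\ord_pR'(0)\geq n-2$. Fourier inversion on $B$ yields
$$\partial_T\log x_\omega(W_T)|_{T=0}\equiv\omega\big(\lambda'(0)/\lambda(0)\big)\pmod{p^N\ZZ_p[\omega][B]}.$$
Taking the coefficient of $b$ proves \eqref{e:dlog}.
\end{proof}

\subsection{Application to abelian varieties}
Let $A$ be ordinary and $v\in S$. For a finite non-empty set $\Sigma$ of characters of $\Gamma$, let $\cO$ be the image of $\La$ in $\prod_{\omega\in\Sigma}\ZZ_p[\omega]$. Represent the map
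$$\RG(K_v,\rho^*\otimes\cO^\sharp(1))\longrightarrow\RG(K_v,T_pA^t\otimes\cO^\sharp)$$
by a map $i\colon\bH\to\bT$ of complexes of completed free modules, in degrees $[1,2]$ and $[0,2]$ respectively. When $v\in\Sss$, the Kummer map does not factor through $i$. The next proposition says that it nearly does.

\begin{proposition}\label{p:local}
For every $N$ there is $f_0$ with the following property. Suppose all $\omega\in\Sigma$ have conductor exponent at least $f_0$ at $v$. Then there exist a small lattice $\fL$ for $A^t_{p^\infty}\otimes\cO^\sharp$, with $V:=V(\fL)$, and
\begin{itemize}
\item a chain map $\delta\colon V[-1]\to\bT$ representing the Kummer map,
\item a chain map $\bar\delta\colon V[-1]/p^N\to\bH/p^N$ with perfect cone and $i\bar\delta\equiv\delta$,
\item a basis $z$ of $D(\Cone\bar\delta)$ over $\cO/p^N$,
\item for each $\omega\in\Sigma$, chain maps $V_\omega[-1]\xrightarrow{k}\bH_\omega\xrightarrow{j}\bT_\omega$,
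\end{itemize}
such that:

{\rm(a)} modulo $p^N$ we have $k\equiv\bar\delta$ and $j\equiv i$, and $jk$ is homotopic to $\delta$ by a homotopy divisible by $p^N$;

{\rm(b)} $\Cone k$ is torsion, and any basis lifting $\omega(z)$ has value in
$$(1+p^N\ZZ_p[\omega])\cdot\varpi^{-h(\fL)}\epsilon_v(\omega)^g\det\rho(c_{\omega,v}).$$
\end{proposition}

\begin{proof}
Put $W:=\rho^*$, $c:=8$, $m:=N+c+1$ and $\bar W:=W/p^m$. By surjectivity of the decomposition map \cite[Theorem 33]{Ser3}, there are representations $W_1,W_2$ over $\ZZ_p$ with finite image such that $W\oplus W_2$ and $W_1$ have the same semisimplified reduction. Take $H$ as in Lemma \ref{l:rigid} for this pair, acting trivially on $W/p^{m+1}$, $W_1$, $W_2$ and $(A^t_{p^2})^\et$. Let $F$ be its fixed field and $\Delta:=G_v/H$. The bound $f_0$ will depend only on these choices and on those of Step 1. We take it so large that every $\omega$ is non-trivial on $H$. Then $\coh^2(\bH_\omega)$ and $\coh^0(\bT_\omega/p^m)$ are killed by $p$.

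\emph{Step 1: comparison with a torus.} Choose a surjection $\ZZ[\Delta]^g\to\bar W$. Let $T$ and $T'$ be the tori whose cocharacter groups are $\ZZ[\Delta]^g$ and the kernel. Both the connected part of $A^t_{p^m}$ and the kernel of $T'\to T$ are $\mathcal N:=\bar W\otimes\mu_{p^m}$. Put $J:=(A^t\times T')/\mathcal N$, for the diagonal embedding. We have exact sequences
\begin{equation}\label{e:J}
0\to A^t\to J\to T\to0,\qquad0\to T'\to J\to A^t/\mathcal N\to0,
\end{equation}
and an \'etale isogeny $A^t/\mathcal N\to A^t$ whose composite with $A^t\to A^t/\mathcal N$ is $p^m$. For each of these groups $\cG$, write its formal group as $W_\cG\otimes\hat\GG_m$. Then $W_J=W\times_{\bar W}W_T$, and $H$ acts trivially on every $W_\cG/p$. Fix a free $O_v[\Delta]$-lattice $\fI\subset F$ and put $\fL_\cG:=(W_\cG\otimes\fI)^\Delta\subset\Lie\cG$. The sequences \eqref{e:J} induce exact sequences of these lattices.

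Let $\fJ$ be a free $O_v[\fg]$-lattice in a finite Galois extension of $K_v$ with group $\fg$. Call $\fJ$ \emph{admissible} if $\fJ^2\subset t^b\fJ$, where $b$ is a large constant. We choose $b$ so that, in fixed coordinates, the non-linear terms of all the group laws and homomorphisms above carry $\fL_\cG\otimes\fJ$ into $t$ times the target lattice. Then the points $\cG(\fL_\cG\otimes\fJ)$ form a torsion-free, cohomologically trivial $\fg$-module. If $\fg$ acts on $\cO^\sharp$, or on $\ZZ_p[\omega]^\sharp$, tensor with that module and take $\fg$-invariants. This gives a flat module $V_\cG(\fJ)$, compatible with change of coefficients. The sequences \eqref{e:J} stay exact on the $V_\cG(\fJ)$, as one checks on graded pieces.

Let $V_F(\fJ)$ be the module obtained in the same way from $1+\fI\otimes\fJ$. It is also flat over $\ZZ_p[\Delta]$, and $V_\cG=W_\cG\otimes_\Delta V_F$ for $\cG=T,T'$. Hence, compatibly with inclusions of lattices,
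\begin{equation}\label{e:compare}
V_{A^t}/p^m\simeq V_J/(V_{A^t}+V_{T'})\simeq V_T/V_{T'}=\bar W\otimes_\Delta V_F .
\end{equation}
For $b$ large, our points lift canonically along the \'etale isogeny $\cG/\cG_{p^m}^0\to\cG$. This defines functorial Kummer maps
$$V_\cG\longrightarrow\coh^1(K_v,W_\cG/p^m\otimes\cO^\sharp(1)).$$
Let $\bar\delta$ be the map for $A^t$. Functoriality for $J$ shows that \eqref{e:compare} identifies $\bar\delta$ with $\bar W\otimes_\Delta\delta_F$, where
$$\delta_F\colon V_F[-1]\longrightarrow\RG(F,\cO^\sharp(1))$$
is the usual Kummer map. There is no ambiguity by homotopies, since the targets vanish in degree $0$.

\emph{Step 2: a filtration with bounded denominators.} Choose a free lattice in a Galois extension splitting all $\omega\in\Sigma$, and let $\fJ_0$ be its multiple by a high power of $t$. Put $V:=V_{A^t}(\fJ_0)$, and let $\fL$ be the corresponding small lattice. Put $Q_F:=\Cone\delta_F$ for this lattice. It has finite Tor dimension and finitely generated cohomology, so it is perfect over $\cO[\Delta]$. By Step 1, $\Cone\bar\delta=\bar W\otimes_\Delta Q_F$.

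Fix $\omega\in\Sigma$, of conductor exponent $f\geq b$. By Lemma \ref{l:ram}(b), the lattices $t^n\fJ_\omega$ are admissible for $n\geq4f$. So there is a chain of admissible lattices
$$t^{4f}\fJ_\omega\supset t^{4f+1}\fJ_\omega\supset\dots\supset t^n\fJ_\omega\supset\fJ_0\cap K_\omega,$$
where the last two differ by a power of $t$ that is bounded as $\fJ_0$ shrinks. The successive quotients of the modules $V_F(\cdot)$ are finite, killed by $p$, and of finite projective dimension over $R:=\ZZ_p[\omega][\Delta]$.

Write $V_F^{\rm top}:=V_F(t^{4f}\fJ_\omega)$ and $\bH_F:=\RG(F,\ZZ_p[\omega]^\sharp(1))$. We claim that
\begin{equation}\label{e:top}
p^7\coh^1(\bH_F)\subset V_F^{\rm top}.
\end{equation}
By Kummer theory, $\coh^1(\bH_F)$ is the group of $\fg$-invariants in the completed tensor product of $(F\otimes K_\omega)^\times$ with $\ZZ_p[\omega]^\sharp$. On it, $\tau$ acting through the first factor is a primitive $p$th root of unity. So $p\coh^1(\bH_F)\subset(\tau-1)\coh^1(\bH_F)$.

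The maximal order of $F\otimes K_\omega$ lies in $t^{-O(1)}O_F\otimes O_\omega$, with $O(1)$ depending only on $F$. By Lemma \ref{l:ram}(a), $\tau y/y-1$ therefore has valuation at least $f/2p-O(1)$ for every $y\in(F\otimes K_\omega)^\times$. Raising to the power $p^6$ gives valuation at least $16f-O(1)$. On the other hand, $\fI\otimes t^{4f}\fJ_\omega$ contains every element of valuation at least $5f+O(1)$. This proves \eqref{e:top} for $f_0$ large.

The module $\coh^2(\bH_F)$ is cyclic and killed by $p$. So there is a map from $[p]=[R\xrightarrow{p}R]$ to $\bH_F$ which is onto $\coh^2$. By \eqref{e:top}, the cone of
\begin{equation}\label{e:topmap}
V_F^{\rm top}[-1]\oplus[p]\longrightarrow\bH_F
\end{equation}
is a finite module in degree $1$, killed by $p^c$ and of finite projective dimension.

A finite $R$-module of finite projective dimension is presented by a square matrix, since projective $R$-modules are determined by their characters \cite[\S16.1]{Ser3}. So $Q_{F,\omega}$ is a successive extension of shifts of complexes $[\bm_i]$, with every $\bm_i$ dividing $p^c$.

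In particular $Q_F$ has class zero in $K_0(\cO[\Delta])=K_0(R)$. Represent it by a bounded complex of finite free $\cO[\Delta]$-modules and fix bases. For each representation $P$ of $\Delta$ over a commutative ring, this gives a basis $z(P)$ of $D(P\otimes_\Delta Q_F)$. Add to the $\bm_i$ an invertible matrix representing the Whitehead torsion between the two descriptions of $Q_{F,\omega}$. Then $\omega(z(P))$ is the product of the standard bases of the $D([P(\bm_i)])^{\pm1}$. Lifting the $\bm_i$ to $\ZZ_p[\omega][G_v]$, we obtain a system $x_\omega$ of level $H$.

\emph{Step 3: evaluation.} Let $P$ be a representation of $\Delta$ over a reduced order $\cO'$. Apply Proposition \ref{p:artin} to $P\otimes\cO^\sharp$ at $u=1$, and use \eqref{e:stable} for the irreducible representations of $\Delta$. For $f_0$ large we get $\lambda_P\in(\cO\otimes\cO')^\times$ with
\begin{equation}\label{e:xP}
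x_\omega(P)\det P(c_{\omega,v})=\omega(\lambda_P)\,\varpi^{-h(P)}\epsilon_v(\omega)^{\operatorname{rk}P}\qquad(\omega\in\Sigma).
\end{equation}
Here $h(P)$ is the invariant $h$ of the lattice defined by $\fI$ and $\fJ_0$. It is additive and depends only on the reduction of $P$.

Adjoin to the system an element of $G_v$ mapping to $c_{\omega,v}$, as a $1\times1$ matrix. By \eqref{e:xP}, the enlarged system is integral, because $\Ind\alpha\phi$ and $\Ind\alpha$ have the same reduction on each local factor of $\ZZ_p[B\times B']$. Apply Lemma \ref{l:rigid} to $W\oplus W_2$ and $W_1$, and \eqref{e:xP} to $W_1$ and $W_2$. We get $\lambda\in\La^\times$ with
\begin{equation}\label{e:xW}
x_\omega(W)\in(1+p^N\ZZ_p[\omega])\,\omega(\lambda)\,\varpi^{-h(\fL)}\epsilon_v(\omega)^g\det\rho(c_{\omega,v}).
\end{equation}
Put $z:=\lambda^{-1}z(\bar W)$.

\emph{Step 4: the maps $k$ and $j$.} Put $V^{\rm top}:=V_{A^t}(t^{4f}\fJ_\omega)$. Tensoring \eqref{e:topmap} with $\bar W$ gives a map $V^{\rm top}[-1]\oplus[p]^g\to\bH_\omega$ modulo $p^m$. The obstruction to lifting it is killed by $p$, so its reduction modulo $p^{m-1}$ lifts to $\ZZ_p[\omega]$. Let $k$ be the first component of a lift, and also its restriction to $V_\omega$.

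By \eqref{e:compare}, $\Cone(k|V_\omega)$ is a successive extension of complexes congruent modulo $p^{m-1}$ to the shifts of the $[W(\bm_i)]$. Apply Lemma \ref{l:det} to each of them. Together with \eqref{e:xW} this gives (b).

Represent the Kummer maps of $V$ and $V^{\rm top}$ by chain maps $\delta$ and $\delta^{\rm top}$. Changing them by homotopies, we may assume that both are congruent to $i\bar\delta$ modulo $p^m$. On $V_\omega$ they differ by a homotopy whose reduction modulo $p^m$ has values in $\coh^0(\bT_\omega/p^m)$. So this homotopy is divisible by $p^{m-1}$.

Finally, the cone of $k$ on $V^{\rm top}$ has cohomology killed by $p^c$. So there is $k'\colon\bH_\omega\to V^{\rm top}[-1]$ with $k'k=p^c$. Put
$$j:=i+p^{-c}(\delta^{\rm top}-ik)k'.$$
Then $jk=\delta^{\rm top}$ and $j\equiv i\pmod{p^N}$, which proves (a).
\end{proof}

\section{The Iwasawa Main Conjecture}\label{s:imc}

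Let $Z$ be the union of $S$ and the places of bad reduction, and put $U:=C-Z$. For $v\in Z-S$, let $\fL_v$ be $t^a$ times the Lie algebra of the N\'eron model of $A^t$. Here $a$ is fixed, and so large that the $a$th congruence subgroups over the $K_n\otimes K_v$ are torsion-free. Let $V_v$ be their inverse limit. It is a flat $\La$-module which satisfies \eqref{e:graded} and specializes to the groups of \S\ref{su:small}. Put
$$\xi:=\prod_{v\in Z-S}q_v^{ga}P_{A,v}([v]q_v^{-1})\in\La .$$
The roots of the $P_{A,v}(q_v^{-1}T)$ are not roots of unity, so $\ord_p\omega(\xi)$ is bounded independently of $\omega$. Until \S\ref{su:nonord} we assume that $A$ is ordinary.

\subsection{$p$-adic interpolation of the $L$-function}
Let $\mathrm{Ha}_v$ be the determinant of the $p$-power map on the Lie algebra of the N\'eron model of $A^t$ at $v$, and put $h:=\sum_{v\notin S}n_v\ord_v\mathrm{Ha}_v$. Define
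\begin{equation}\label{e:star}
*_{A,L,\omega}:=q^{g(\kappa-1)}\varpi^h\prod_{v\in S-\Sss}\gamma_v(\rho\otimes\omega)\prod_{v\in\Sss}\epsilon_v(\omega)^g\det\rho(c_{\omega,v}).
\end{equation}
Write $L^*(\omega):=*_{A,L,\omega}L_S(A,\omega,1)$.

Put $\mathsf T:=T_pA^t\otimes\La^\sharp$ and $\mathsf T^0:=\rho^*\otimes\La^\sharp(1)$. The Selmer complex is
$$\bC:=\Cone\Big(\bigoplus_{v\in S}\RG(K_v,\mathsf T^0)[-1]\oplus\bigoplus_{v\in Z-S}V_v[-2]\longrightarrow\RG_c(U,\mathsf T)\Big).$$
The complex $\bC\otimes^L\FF_p$ has no $\coh^0$, since the local conditions have none. Its $\coh^3$ is dual to the kernel of $A(K)[p]\to\bigoplus_{v\in S}A_p^\et(K_v)$, which is zero because $S\neq\emptyset$. So it is supported in degrees $1,2$.

\begin{proposition}\label{p:interp}
We have $\bC\simeq[\bm]$ for a square matrix $\bm$ over $\La$. It can be chosen so that, for every $N$, the congruence $\omega(\det\bm)\equiv\omega(\xi)L^*(\omega)\pmod{p^N}$ holds when $f(\omega)$ is large.
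\end{proposition}

\begin{proof}
Fix $N$, and let $f_0$ be as in Proposition \ref{p:local} for all $v\in\Sss$. Let $\Sigma$ be a finite non-empty set of characters with $f(\omega)\geq f_0$, and let $\cO$ be as before. Let $\bC'$ be obtained from $\bC\otimes^L\cO$ by replacing the local condition at each $v\in\Sss$ by the map $\delta$ of that proposition.

At $v\in S-\Sss$, the group $\cH$ of \S\ref{su:small} is the whole connected part. So the Kummer map on small points factors through the local condition, and Proposition \ref{p:artin} describes the cone. With Theorem \ref{t:volume} and \eqref{e:RR}, it follows that $\tilde\bC'$ is perfect and torsion, and we know a generator of its $\chi$. The complex $\bC'_\omega[1/p]$ is supported in degrees $1,2$, because $A(K_n)$ has finite torsion. So we may specialize to $u=1$. We get a basis $z'$ of $D(\bC')$ whose value at each $\omega\in\Sigma$ is
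\begin{equation}\label{e:zprime}
\omega(\xi)\,q^{g(\kappa-1)}\varpi^h\prod_{v\in S-\Sss}\gamma_v(\rho\otimes\omega)\prod_{v\in\Sss}\varpi^{h(\fL_v)}\cdot L_S(A,\omega,1).
\end{equation}

The congruences $i\bar\delta\equiv\delta$ give an exact triangle
$$\bC'/p^N\longrightarrow\bC\otimes^L\cO/p^N\longrightarrow\bigoplus_{v\in\Sss}\Cone\bar\delta_v.$$
Hence $\bC$ is perfect with Euler characteristic zero, and $\bC\simeq[\bm]$. Put $\theta:=\det\bm$. The product of $z'$ and the bases $z_v$ is $\lambda$ times the standard basis of $D([\bm])$, for some $\lambda\in\La^\times$.

For $\omega\in\Sigma$, let $\bC^j$ be obtained from $\bC_\omega$ by replacing each $i$ by $j$. By Proposition \ref{p:local}(a), the triangle above lifts at $\omega$ to
$$\bC'_\omega\longrightarrow\bC^j\longrightarrow\bigoplus_{v\in\Sss}\Cone k_v.$$
By Lemma \ref{l:det}, a lift of our basis to $D(\bC^j)$ has value congruent to $\omega(\lambda\theta)$. By \eqref{e:zprime} and Proposition \ref{p:local}(b), this value is $\omega(\xi)L^*(\omega)$ up to a factor in $1+p^N\ZZ_p[\omega]$. Thus
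$$\omega(\lambda\theta)\equiv\omega(\xi)L^*(\omega)\pmod{p^N}\qquad(\omega\in\Sigma).$$

Since $\La^\times$ is compact, a single unit $\lambda_N$ works for all $\omega$ with $f(\omega)\geq f_0$. By Lemma \ref{l:unique}, $\lambda_{N'}\theta\equiv\lambda_N\theta\pmod{p^N}$ for $N'\geq N$. Multiplying a row of $\bm$ by a limit point of the $\lambda_N$ finishes the proof.
\end{proof}

\subsection{Proof of the Main Conjecture}
Let $\mathcal E$ be the Pontryagin dual of the cokernel of the injection
$$A(L)[p^\infty]\longrightarrow\bigoplus_{v\in S}A^\et_{p^\infty}(L\otimes K_v).$$
It is a finitely generated torsion $\La$-module. Let $\nu$ be a generator of $\chi(\mathcal E)$. Let $m_v$ be the Tamagawa number of $A^t$ at $v$, and put
\begin{equation}\label{e:dagger}
\dagger_{A,L}:=\nu\prod_{v\ \text{split completely in }L}m_v .
\end{equation}
We take $\nu=1$ if $\mathcal E$ is pseudo-null, as it is when all decomposition groups at $S$ have rank at least $2$. In particular $\dagger_{A,L}=1$ if $L$ contains the arithmetic $\ZZ_p$-extension. This factor generalizes the exceptional zero factor of \cite{Tan2}.

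\begin{proposition}\label{p:char}
The module $X_p^\circ(A/L)$ is finitely generated over $\La$, and $(\det\bm)=\xi\cdot\dagger_{A,L}\cdot\chi(X_p^\circ(A/L))$.
\end{proposition}

\begin{proof}
For $v\in Z-S$, let $\mathcal U_v$ be the inverse limit of the $p$-adic completions of the groups $A^t(K_n\otimes K_v)$. Global duality identifies $\coh^2_c(U,\mathsf T)$ and $\coh^3_c(U,\mathsf T)$ with the duals of $\coh^1(U_L,A_{p^\infty})$ and $A(L)[p^\infty]$, where $U_L$ is the preimage of $U$ in $L$. By local duality, $\coh^2(K_v,\mathsf T^0)$ is dual to $A^\et_{p^\infty}(L\otimes K_v)$, and $X_p^\circ(A/L)$ is the quotient of $\coh^2_c(U,\mathsf T)$ by the images of the $\mathcal U_v$ and the $\coh^1(K_v,\mathsf T^0)$. The definition of $\bC$ then gives exact sequences
\begin{gather*}
0\to X'\to\coh^2(\bC)\to\mathcal E\to0,\\
0\to\coh^1(\bC)\to\mathcal S\to\bigoplus_{v\in Z-S}\mathcal U_v/V_v\to X'\to X_p^\circ(A/L)\to0 .
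\end{gather*}
Here $\mathcal S\subset\coh^1(U,\mathsf T)$ consists of the classes lying in $\mathcal U_v$ for $v\in Z-S$ and in $\coh^1(K_v,\mathsf T^0)$ for $v\in S$. The latter group injects into $\coh^1(K_v,\mathsf T)$, because the decomposition group is infinite. Finite generation follows.

We compute $\chi(\mathcal U_v/V_v)$ with Lang's theorem. The congruence filtration contributes $q_v^{g(a-1)}$. The identity component of the special fibre contributes $q_v^gP_{A,v}([v]q_v^{-1})$, as one sees separately on its unipotent, toric and abelian parts. The component group contributes $m_v$ if $v$ splits completely, and has trivial limit otherwise. In particular these modules are torsion. So if $\det\bm=0$, then $X_p^\circ(A/L)$ is not torsion and both sides vanish.

If $\det\bm\neq0$, then $\coh^1(\bC)=0$ and $\mathcal S$ is torsion. For $0\neq y\in\La$, the $y$-torsion of $\coh^1(U,\mathsf T)$ is $\coh^0(U,\mathsf T/y)$. For $v\in S$ it injects into $\coh^0(K_v,\mathsf T/y)\subset\coh^1(K_v,\mathsf T)$. But $\coh^1(K_v,\mathsf T^0)$ is torsion-free, since $\coh^0(K_v,\mathsf T^0/y)=0$. Hence $\mathcal S=0$, and the two sequences give the formula.
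\end{proof}

\begin{mytheorem}\label{t:imc}
Let $A/K$ be an ordinary abelian variety. There is a unique $\cL_{A,L}\in\La$ satisfying \eqref{e:interp}, and it generates $\chi(X_p^\circ(A/L))$.
\end{mytheorem}

\begin{proof}
Put $\cL_{A,L}:=\det\bm/(\xi\,\dagger_{A,L})$. By Proposition \ref{p:char}, it lies in $\La$ and generates the characteristic ideal. Since $\ord_p\omega(\xi)$ is bounded, Proposition \ref{p:interp} gives \eqref{e:interp}. Uniqueness follows from Lemma \ref{l:unique}.
\end{proof}

\begin{corollary}
Let $A/K$ be ordinary. The module $X_p^\circ(A/L)$ is torsion if and only if $L^*(\omega)$ does not tend to $0$ as $f(\omega)\to\infty$ (when $\Sss=\emptyset$: if and only if some $L^*(\omega)$ is non-zero). If it is torsion and $d=1$, then $L(A,\omega,1)\neq0$ for almost all $\omega$, and the rank of $A(K_n)$ is bounded.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{t:imc} and Lemma \ref{l:unique}. For $d=1$, Weierstrass preparation bounds $\ord_p\omega(\dagger_{A,L}\cL_{A,L})$ for $\omega$ of large order. Now use \eqref{e:interp} and the fact that the rank is at most the analytic rank.
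\end{proof}

\subsection{Non-ordinary abelian varieties}\label{su:nonord}
If $A/K$ is not ordinary, then $\Sss=S$, and the Verschiebung $\Ver\colon(A^t)^{(p)}\to A^t$ is inseparable.

\begin{mytheorem}\label{t:nonord}
Let $A/K$ be non-ordinary. Then $X_p^\circ(A/L)$ is not finitely generated, and $\prod_{v\in S}\epsilon_v(\omega)^gL_S(A,\omega,1)\to0$ as $f(\omega)\to\infty$.
\end{mytheorem}

\begin{proof}
For $v\in S$, rescale coordinates near the origin of $A^t$ so that the group law and $\Ver$ are given by integral power series converging on the closed unit polydisc, and the resulting group $\cG$ is torsion-free. Let $O$ be the ring of integers of a finite extension of $K_v$. On each coset modulo $t^s$, the map $\Ver$ is affine modulo $t^{2s}$ with singular linear part. Therefore
\begin{equation}\label{e:sard}
[\cG(O/t^{2s}):\operatorname{Im}\Ver]\geq\#(O/t^s).
\end{equation}

In particular, $\Ver$ has infinite cokernel on $K_v$-points. By duality, the kernel of Frobenius on $\coh^1(K_v,A)$ is infinite. The map $\coh^1(K,A_p)\to\bigoplus_w\coh^1(K_w,A)[p]$ has finite cokernel, by global duality and the finiteness of the $p$-Selmer group of $A^t$. So infinitely many classes of $\coh^1(K,A_p)$ map into that kernel at $v$ and to zero elsewhere. At each $w\in S$, such a class is the sum of a Kummer class and a class from the connected part. The image of $A(K_w)$ in $\coh^1(K_w,A_p^\et)$ is finite, because \'etale isogenies are open. Hence a subgroup of finite index of these classes maps, with finite kernel, to $\Sel^\circ_{p^\infty}(A/L)^\Gamma[p]$. This proves the first claim.

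For the second, we may assume $L_S(A,\omega,1)\neq0$. Apply Theorem \ref{t:volume} to $A^t_{p^\infty}\otimes\ZZ_p[\omega]^\sharp$ at $u=1$. At $v\in S$ we use $V_v=(\cG(\fJ)\otimes\ZZ_p[\omega]^\sharp)^\fg$, for a sufficiently small free $O_v[\fg]$-lattice $\fJ\subset K_\omega$; write $\fJ^\fg=t^{a_v}O_v$. For a finite $\ZZ_p[\omega]$-module, let $\ell$ be the $p$-adic valuation of its characteristic ideal. The complex $\bC(\fL)$ is torsion and has $\coh^1=0$. Its $\coh^3$ has at most $g$ generators, and it is killed by $p$ for $f(\omega)$ large. So
$$\ord_pL_S(A,\omega,1)+g\sum_{v\in S}n_va_v=\ell\big(\coh^2(\bC(\fL))\big)+O(1).$$
The torsion-free group $B_v:=(\cG(O_\omega)\otimes\ZZ_p[\omega]^\sharp)^\fg$ contains $V_v$ with finite index. Therefore $\bigoplus B_v/V_v$ injects into $\coh^2(\bC(\fL))$.

Up to extension of scalars, $B_v$ is the kernel of $\Nm\colon\cG(O_\omega)\to\cG(O'_\omega)$, and $V_v$ is the kernel of the surjection $\cG(\fJ)\to\cG(\fJ^\tau)$. In characteristic $p$, the group determinant of a normal basis of a $p$-extension is, up to sign, a power of its trace. So the conductor-discriminant formula gives
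$$\ell(B_v/V_v)=gn_v(a_v-f_v/2)+\frac{\ord_p\#\Coker\Nm}{(p-1)[K'_\omega:K_v]},$$
where $f_v$ is the conductor exponent. Put $s_v:=\lfloor(f_v-1)/4p\rfloor$. By Lemma \ref{l:ram}(a), modulo $t^{2s_v}$ we have $\Nm y\equiv[p]y=\Ver(y^{(p)})$, and $y^{(p)}$ is congruent to a point over $O'_\omega$. By \eqref{e:sard}, the last term above is at least $n_vs_v/(p-1)$. Since $\ord_p\epsilon_v(\omega)=n_vf_v/2$, the valuation of $\prod_v\epsilon_v(\omega)^gL_S(A,\omega,1)$ is at least $\sum_vn_vs_v/(p-1)-O(1)$, which tends to infinity.
\end{proof}

\subsection{Comparison with \cite{LLTT1} and \cite{Tan2}}\label{su:compare}
Let $v\in S$ be a place of good ordinary reduction, with unit roots $\alpha_{i,v}$. If $\omega$ is ramified at $v$, then $\gamma_v(\rho\otimes\omega)=\epsilon_v(\omega)^g\prod_i\alpha_{i,v}^{-f_v}$. Otherwise $\gamma_v(\rho\otimes\omega)$ is the Euler factor of $L(A,\omega,1)$ at $v$, multiplied by
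$$\prod_i\big(1-\alpha_{i,v}^{-1}\omega(\Fr_v)\big)\big(1-\alpha_{i,v}^{-1}\omega(\Fr_v)^{-1}\big).$$
So for $\Sss=\emptyset$, formula \eqref{e:interp} has the shape of the interpolation formulae in \cite{LLTT1,Tan2,TTT}, and by Lemma \ref{l:selmer} formula \eqref{e:imc} concerns the usual Selmer group.

In \cite{LLTT1} the $p$-adic $L$-function is a product of twisted Stickelberger elements. That description extends to towers ramified at all the bad and non-ordinary places. Let $\sharp$ be the involution of $\La$ inverting $\Gamma$.

\begin{corollary}
Suppose $A$ has good ordinary reduction outside $S$. Let $\Theta\in\La$ be the value at $u=1$ of
$$\prod_{v\notin S}\det\big(1-[v]\rho(\Fr_v)^{-1}u^{n_v}\big)^{-1}.$$
Then $(\dagger_{A,L}\cL_{A,L})=(\Theta\,\Theta^\sharp)$. If $L$ contains the arithmetic $\ZZ_p$-extension, then $X_p^\circ(A/L)$ is torsion with $\mu$-invariant $0$.
\end{corollary}

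\begin{proof}
Here $Z=S$, and there is a triangle $\RG(U,\mathsf T^0)\to\bC\to\RG_c(U,\mathsf T/\mathsf T^0)$. By the trace formula for lisse $\La$-sheaves \cite{EK}, the product converges at $u=1$, and the third term has determinant $\Theta$ up to a unit. (The \'etale Tate modules of $A$ and $A^t$ are isogenous.) By duality, the first term has determinant $\Theta^\sharp$. Modulo $p$, the image of $\Theta$ in the Iwasawa algebra of the arithmetic extension is a polynomial in the Frobenius with constant term $1$, so it is non-zero.
\end{proof}

For constant $A$ we have $\Sss=\emptyset$ and $\dagger_{A,L}=1$, and $\Theta\Theta^\sharp$ is the $p$-adic $L$-function of \cite{LLTT1}.

\begin{thebibliography}{LLTT2}
\bibitem[ALB]{ALB} J. Ansch\"utz, A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi 11 (2023).
\bibitem[And]{And} G. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000).
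\bibitem[BKK]{BKK} D. Burns, M. Kakde, W. Kim, \emph{On a refinement of the Birch and Swinnerton-Dyer conjecture in positive characteristic}, arXiv:1805.03611.
\bibitem[Bre]{Bre} M. Breuning, \emph{Equivariant local epsilon constants and \'etale cohomology}, J. London Math. Soc. 70 (2004).
\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Th\'eorie du corps de classes de Kato et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier 33 (1983).
\bibitem[CG]{CG} J. Coates, R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).
\bibitem[Del]{Del} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).
\bibitem[DH]{DH} C. Demarche, D. Harari, \emph{Artin-Mazur-Milne duality for fppf cohomology}, Algebra Number Theory 13 (2019).
\bibitem[EK]{EK} M. Emerton, M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).
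\bibitem[Katz]{Katz} N. Katz, \emph{Local-to-global extensions of representations of fundamental groups}, Ann. Inst. Fourier 36 (1986).
\bibitem[Ked1]{Ked1} K. Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. 160 (2004).
\bibitem[Ked2]{Ked2} K. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.
\bibitem[KT]{KT} K. Kato, F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).
\bibitem[LLTT1]{LLTT1} K. F. Lai, I. Longhi, K.-S. Tan, F. Trihan, \emph{The Iwasawa Main conjecture of constant ordinary abelian varieties over function fields}, arXiv:1406.6125.
\bibitem[LLTT2]{LLTT2} K. F. Lai, I. Longhi, K.-S. Tan, F. Trihan, \emph{The Iwasawa main conjecture for semistable abelian varieties over function fields}, arXiv:1406.6128.
\bibitem[Mil]{Mil} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., 2006.
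\bibitem[Ser1]{Ser1} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962).
\bibitem[Ser2]{Ser2} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem[Ser3]{Ser3} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.
\bibitem[Tae]{Tae} L. Taelman, \emph{Special $L$-values of Drinfeld modules}, Ann. of Math. 175 (2012).
\bibitem[Tan1]{Tan1} K.-S. Tan, \emph{Selmer groups over $\ZZ_p^d$-extensions}, arXiv:1205.3907.
\bibitem[Tan2]{Tan2} K.-S. Tan, \emph{$p$-adic $L$-functions for elliptic curves over global function fields}, arXiv:2603.10576.
\bibitem[TTT]{TTT} K.-S. Tan, F. Trihan, K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}, arXiv:2603.11615.
\bibitem[TV]{TV} F. Trihan, D. Vauclair, \emph{A comparison theorem for semi-abelian schemes over a smooth curve}, arXiv:1505.02942.
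\end{thebibliography}

\end{document}
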